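\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\ir}{\mathrm i}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\wS}{\widetilde S}
\newcommand{\tp}{\tilde\partial}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Mo}{\mathrm M}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

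\title{Reducibility of 1-d Schr\"odinger equation with time quasiperiodic perturbations: the optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the orders of growth for which small time quasiperiodic electric and magnetic perturbations of the oscillator $-\partial_{xx}+V$, $V\simeq|x|^{2\ell}$, are reducible. For $\ell>1$ reducibility holds up to and including the order $2\ell$ of $V$. It fails in general at higher orders, but holds at every order if the perturbation is itself confining. For $\ell=1$ it holds below order $2$, while a perturbation of order $2$ can produce unbounded solutions at every frequency.
\end{abstract}

\section{Introduction}

We consider the equation
\begin{align}
\ir\dot\psi&=H(\omega t)\psi\ ,\quad x\in\R\ ,\label{schro}\\
H(\phi)&:=(D-\epsilon W_1(x,\phi))^2+V(x)+\epsilon W_0(x,\phi)\ ,\quad D:=-\ir\partial_x\ ,\quad\phi\in\T^n\ .\label{H}
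\end{align}
Here $V$ behaves like $|x|^{2\ell}$, $\ell\ge1$, and $W_0$, $W_1$ are real symbols growing at most like $|x|^\beta$ and $|x|^{\beta-1}$. The equation is called reducible if a unitary change of variables, quasiperiodic in time, makes it diagonal and autonomous. We ask for which orders $\beta$ this happens when $\epsilon$ is small and $\omega$ lies outside a set of small measure.

Bambusi and Montalto \cite{BM} proved reducibility for $\beta<2\ell-1$, assuming also that $W_1$ grows at most like $|x|^\ell$ and that $V$ is even, has a single well and has an expansion in homogeneous functions. They expected this bound to be the limit of their technique. We prove the following, with none of these additional assumptions.
\begin{itemize}
\item If $\ell>1$, every perturbation of order $\beta$ is reducible if and only if $\beta\le2\ell$.
\item If $\ell>1$, $\epsilon>0$ and $W_0$ is confining, then $W_0$ can have any order. In this case the time dependent part of $H$ is not small at high energy.
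\item If $\ell=1$, every perturbation of order $\beta$ is reducible if and only if $\beta<2$.
\end{itemize}
The threshold on $\epsilon$ is the same for all Sobolev norms.

Reducibility prevents the forcing from pumping an unlimited amount of energy into the particle. Take for example the quantum Duffing oscillator $D^2+x^4+\epsilon\jx^\beta f(\omega t)$. The range $\beta<3$ of \cite{BM} becomes $\beta\le4$ for arbitrary smooth $f$, and there is no restriction on $\beta$ if $\epsilon f>0$. The last statement is a quantum counterpart of Levi's boundedness theorem for time periodic superquadratic potentials \cite{Levi}.

The problem goes back to \cite{Com,DS}. Unbounded perturbations were treated for $\beta<\ell-1$ in \cite{BG}, for $\beta=\ell-1$ in \cite{LY}, and for symbols of order $\beta<\ell$ in \cite{B2}. The value $\beta=2\ell$ was reached for integer $\ell$ and perturbations whose leading part is a polynomial: see \cite{B1} and, for $\ell=1$, \cite{BGMR1,LZZ}. Perturbations which are not symbols, such as oscillating ones, are studied in \cite{LL,LW,HW}. They are required to grow much more slowly, and they are not covered by the present paper.

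Our proof has the two stages introduced in \cite{PT,BBM}: reduction to a smoothing perturbation, then a KAM iteration. From \cite{BM} we take the gauge transformation which removes $W_1$ and the elimination of time from a diagonal operator. The difference is in the smoothing stage. In \cite{B1,B2,BM,BGMR2} this is done by conjugating with flows of pseudodifferential operators. When $\beta>2\ell-1$ these flows displace $x$ by unbounded amounts and do not preserve the symbol classes.

We use no flows. We construct instead a pseudodifferential operator $I(\phi)$ whose derivative along the dynamics is a function of $I$, up to a smoothing error. This only requires solving linear equations for symbols. We then show that $I$ has simple, well separated eigenvalues, and that in its eigenbasis the equation is diagonal up to a smoothing term. Solving a Schr\"odinger equation by diagonalizing an invariant is the idea of Lewis and Riesenfeld \cite{LR}, and our iteration is in the spirit of the adiabatic expansions of \cite{Kru,Nen}.

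The results are stated in Section \ref{stat}, and reducibility is proved in Section \ref{proof}. Subsections \ref{symb} and \ref{gauge} introduce the symbols and remove $W_1$. Subsection \ref{homo} solves the homological equations, Subsection \ref{smoo} contains the smoothing theorems, and Subsection \ref{eli} concludes by a KAM iteration. The counterexamples are in Section \ref{counter}.

\section{Statement of the main results}\label{stat}

\begin{definition}
We write $g\in S^m_V$ if $g\in C^\infty(\R)$ and $|\partial_x^kg|\le C_k\jx^{m-k}$ for all $k\ge0$, where $\jx:=\sqrt{1+x^2}$.
\end{definition}

For $\ell>1$ we assume that $V\in S_V^{2\ell}$ is real and that, for some $c>0$ and $x_0\ge1$,
\begin{equation}\label{V}
xV'(x)\ge c|x|^{2\ell}\quad\text{for }|x|\ge x_0\ .
\end{equation}
Since additive constants are irrelevant, we suppose $V\ge1$. For $\ell=1$ we take $V=1+x^2$.

Let $\lambda_1<\lambda_2<\dots$ be the eigenvalues of $H_0:=D^2+V$, and let $e_j$ be real normalized eigenfunctions. One has $\lambda_j\le Cj^{2\ell/(\ell+1)}$. Diagonal operators are always meant with respect to the basis $(e_j)$.

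\begin{definition}
For $s\in\R$, $\cH^s$ is the completion of the Schwartz space $\mathcal S$ in the norm $\|u\|_s:=\|H_0^su\|_{L^2}$.
\end{definition}

This is the scale used in \cite{BM}, with the index rescaled. The frequencies vary in $\Omega:=[1,2]^n$. We say that the perturbation has \emph{order} $\beta\ge0$ if
\[
W_1=\partial_xb\ ,\qquad W_0,\,b\in C^\infty(\T^n;S_V^\beta)\ \text{ real valued}.
\]
For $\beta>0$ the condition on $W_1$ just means that $W_1\in C^\infty(\T^n;S_V^{\beta-1})$.

\begin{theorem}\label{main}
Let the perturbation have order $\beta$, with $\beta\le2\ell$ if $\ell>1$ and $\beta<2$ if $\ell=1$. There are $C,\epsilon_*>0$ with the following property. For $|\epsilon|<\epsilon_*$ there is a closed set $\Omega(\epsilon)\subset\Omega$, and for $\omega\in\Omega(\epsilon)$ there are unitary operators $U_\omega(\phi)$, such that the substitution $\psi=e^{\ir\epsilon b(x,\omega t)}U_\omega(\omega t)\varphi$ turns \eqref{schro} into
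\begin{equation}\label{rido}
\ir\dot\varphi=\diag(\lambda_j^\infty)\varphi\ ,\qquad|\lambda_j^\infty-\lambda_j|\le C|\epsilon|\lambda_j^{\beta/2\ell}\ ,
\end{equation}
with $\lambda_j^\infty$ independent of time. Moreover, for every $s\in\R$:
\begin{itemize}
\item[1.] $|\Omega\setminus\Omega(\epsilon)|\le C|\epsilon|^{c_*}$, with $c_*=1/3$;
\item[2.] $\|U_\omega(\phi)^{\pm1}\|_{\cB(\cH^s)}\le C_s$, and for every $k$ there is $s_k$ such that $U_\omega^{\pm1}\in C^k(\T^n;\cB(\cH^{s+s_k};\cH^s))$;
\item[3.] for every $\delta>0$ there is $c_\delta>0$ such that $\|U_\omega(\phi)-1\|_{\cB(\cH^{s+\delta};\cH^s)}\le C_{s,\delta}|\epsilon|^{c_\delta}$.
\end{itemize}
If $W_1\in C^\infty(\T^n;S_V^\ell)$, then 2 and 3 also hold for $e^{\ir\epsilon b}U_\omega$.
\end{theorem}

In particular the Floquet spectrum is pure point, and Schwartz data give global solutions in $C^\infty(\R;\mathcal S)$. The gauge covariant norms $\|e^{-\ir\epsilon b}\psi(t)\|_s$ are bounded uniformly in time, and so are the norms $\|\psi(t)\|_s$ if $W_1$ grows at most like $|x|^\ell$.

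\begin{theorem}\label{any}
Let $\ell>1$ and let $\beta>2\ell$ be arbitrary. Let $b\in C^\infty(\T^n;S_V^{2\ell})$ and $W_0\in C^\infty(\T^n;S_V^\beta)$ be real, let $W_1=\partial_xb$, and assume
\begin{equation}\label{conf}
x\,\partial_xW_0(x,\phi)\ge c|x|^\beta\quad\text{for }|x|\ge x_0\ ,\ \phi\in\T^n\ .
\end{equation}
Then the conclusions of Theorem \ref{main} hold for $0<\epsilon<\epsilon_*$, with some $c_*>0$, provided that $\lambda_j$, $e_j$ and $\cH^s$ are defined through $H_0+\epsilon\jx^\beta$.
\end{theorem}

The range of $\beta$ in Theorem \ref{main} cannot be enlarged.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[1.] Let $\ell\ge1$ and $\beta>2\ell$. There is a perturbation of order $\beta$ such that, for every $\epsilon\ne0$ and every $\omega\in\Omega$, some Schwartz datum given at some time has no global solution in $C^1(\R;\mathcal S)$.
\item[2.] Let $\ell=1$. There is a perturbation of order $2$ such that, for every $\epsilon\ne0$, every $\omega\in\Omega$ and every $s>0$, some solution with $\psi(0)\in\cH^s$ has $\sup_{t>0}\|\psi(t)\|_s=\infty$.
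\end{itemize}
In both cases one can take either $W_1=0$ or $W_0=0$.
\end{theorem}

\begin{remark}
Theorem \ref{main} also holds for pseudodifferential perturbations in the class called $S^{\beta,0}$ in \cite{BM}, with the same range of $\beta$; see Theorem \ref{general}. For $\ell>1$ this includes quasilinear terms $D\,a(x,\omega t)D$ with $a\in C^\infty(\T^n;S_V^0)$. It also includes the class $S^{2\ell}$ of \cite{BM}, so the bound $\beta<2\ell$, suggested there to be optimal for the classes $S^\beta$, can be improved to $\beta\le2\ell$.
\end{remark}

\begin{remark}
We make no claim about nonnegative perturbations of order $\beta>2\ell$ for which \eqref{conf} degenerates at some $\phi$.
\end{remark}

\section{Proof}\label{proof}

We may suppose $\epsilon>0$. Scalar products are linear in the second argument. A unitary substitution $\psi=U(\omega t)\varphi$ replaces $H$ by $U^{-1}(HU-\ir\,\omega\cdot\partial_\phi U)$.

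\subsection{Symbols}\label{symb}

To treat Theorems \ref{main} and \ref{any} together, fix $L\ge\ell$ and $M\ge1$, let $\varsigma\in[0,1]$, and set
\[
P(r):=(r^{2\ell}+\varsigma r^{2L})^{1/2}\ ,\quad\Lambda:=\xi^2+P(\jx)^2\ ,\quad V_\varsigma:=V+\varsigma\jx^{2L}\ ,\quad h_0:=\xi^2+V_\varsigma\ .
\]
For Theorem \ref{main} one only needs $\varsigma=0$ and $M=1$. In this section $H_0,\lambda_j,e_j,\cH^s$ refer to $V_\varsigma$. By min-max, $cj\le\lambda_j\le Cj^2$.

We use a small parameter $\gamma$, to be chosen as a power of $\epsilon$, such that
\begin{equation}\label{eta}
\epsilon\le\gamma^3\ ,\qquad\text{and we put}\quad\eta:=\epsilon/\gamma\le\gamma^2\ .
\end{equation}
Symbols depend smoothly on $\theta=(\phi,\omega,\sigma)\in\T^n\times\Omega\times[0,1]$, where $\sigma$ is a homotopy parameter. The notation $\partial_\theta$ stands for the derivatives $\partial_\phi$, $\gamma\partial_\omega$, $\partial_\sigma$. \emph{All constants are independent of $\epsilon,\gamma,\varsigma,\theta$.}

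\begin{definition}
We write $p\in S^\mu$ and $F\in\wS^\mu$ if, for all derivatives,
\[
|\partial_\theta^\alpha\partial_x^i\partial_\xi^jp(x,\xi,\theta)|\le C\Lambda^{\mu-j/2}\jx^{-i}\ ,\qquad|\partial_\theta^\alpha\partial_E^kF(E,\theta)|\le C\langle E\rangle^{\mu-k}\ .
\]
The notation $p\in\epsilon S^\mu$ means $p/\epsilon\in S^\mu$, and likewise for other factors. We put $S_\epsilon^\mu:=S^\mu\cap\epsilon S^{\mu+M-1}$, and define $\wS^\mu_\epsilon$ in the same way.
\end{definition}

Thus $S^\mu_\epsilon=\epsilon S^\mu$ when $M=1$. In general
\begin{equation}\label{interp}
S_\epsilon^\mu\subset\epsilon^tS^{\mu+t(M-1)}\quad(0\le t\le1)\ ,\qquad\textstyle\bigcap_\mu S_\epsilon^\mu=\epsilon S^{-\infty}\ .
\end{equation}
Asymptotic sums exist in all these classes, by the usual insertion of cutoffs in $\Lambda$ or in $E$.

The metric $dx^2/\jx^2+d\xi^2/\Lambda$ is slowly varying and temperate, uniformly in $\varsigma$, with Planck function $\jx^{-1}\Lambda^{-1/2}$. Let $\Op$ denote the Weyl quantization and $\sharp$ the corresponding product. Let $\{a,a'\}_\Mo$ be the symbol of $\ir[\Op(a),\Op(a')]$, and $\{a,a'\}:=\partial_\xi a\,\partial_xa'-\partial_xa\,\partial_\xi a'$. We use three standard facts. They follow from \cite[Theorems 18.5.4 and 18.6.3]{Hor}, the parametrix construction and complex interpolation.

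\begin{itemize}
\item[(S1)] If $a\in S^\mu$ and $a'\in S^{\mu'}$, then $a\sharp a'\sim\sum_jc_j(a,a')$, where $c_j$ is a bilinear expression with constant coefficients containing $j$ derivatives in $x$ and $j$ in $\xi$. Furthermore
\[
\{a,a'\}_\Mo\in\jx^{-1}S^{\mu+\mu'-1/2}\ ,\qquad\{a,a'\}_\Mo-\{a,a'\}\in S^{\mu+\mu'-3/2}\ ,
\]
and the last difference vanishes if $a$ is a quadratic polynomial.
\item[(S2)] If $p\in S^\mu$, then $\Op(p):\cH^{s+\mu}\to\cH^s$ is bounded for all $s$.
\item[(S3)] If $a\in S^1$ is real, $a\ge c\Lambda$ and $\Op(a)\ge cH_0$, then $\Op(a)$ is selfadjoint on $\cH^1$, and $\|\Op(a)^su\|_0\asymp\|u\|_s$ for all $s\in\R$.
\end{itemize}

We shall prove the following statement.

\begin{theorem}\label{general}
Let $H=D^2+\cV(x,\phi)+\epsilon\Op(w)$, with $\cV$ and $w=w(x,\xi,\phi,\omega)$ real. Assume one of the following (the symbol estimates being meant with $\gamma=1$).
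\begin{itemize}
\item[(A)] $\ell>1$, $w\in S^1$, $\cV-V_\varsigma\in S^1_\epsilon$, $\cV\ge cP(\jx)^2$ and $x\partial_x\cV\ge cP(\jx)^2-C$.
\item[(B)] $\ell=1$, $\varsigma=0$, $M=1$, $\cV=V$, and $w\in S^{\mu_0}$ with $\mu_0<1$.
\end{itemize}
Let $\mu_*\ge0$ be such that $p_*:=\cV-V_\varsigma+\epsilon w\in\epsilon S^{\mu_*}$. Then the conclusions of Theorem \ref{main} hold with $b=0$, with $\mu_*$ in place of $\beta/2\ell$, and with some $c_*>0$. If $M=1$, then $c_*=1/3$.
\end{theorem}

From now on $h:=h_0+\sigma p_*$, so that $H=\Op(h)$ at $\sigma=1$. We call a real $a\in S^1$ \emph{admissible} if
\[
a\ge c\Lambda\ ,\qquad\Op(a)\ge cH_0\ ,\qquad x\partial_xa+l\,\xi\partial_\xi a\ge c\Lambda-C\quad\text{for all }l\in[\ell,L]\ .
\]
By (S2), admissibility survives the addition of a real element of $\gamma^2S^1$ if $\gamma$ is small. In particular $h$ is admissible for small $\epsilon$.

\subsection{Reduction of $W_1$}\label{gauge}

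\begin{lemma}[cf.\ \cite{BM}]\label{mag}
The substitution $\psi=e^{\ir\epsilon b}\tilde\psi$ transforms \eqref{H} into $D^2+V+\epsilon(W_0+\omega\cdot\partial_\phi b)$. The operator $e^{\ir\epsilon b}$ is an automorphism of $\mathcal S$. If $W_1\in C^\infty(\T^n;S_V^\ell)$, it satisfies items 2 and 3 of Theorem \ref{main}.
\end{lemma}

\begin{proof}
The first two claims follow by differentiation. Under the last assumption $W_1\in S^{1/2}$, so
\[
e^{-\ir\epsilon b}H_0^ke^{\ir\epsilon b}=\big((D+\epsilon W_1)^2+V_\varsigma\big)^k\in\Op(S^k)\ .
\]
Hence $e^{\pm\ir\epsilon b}$ is bounded on $\cH^k$, and on every $\cH^s$ by interpolation and duality. Derivatives in $\phi$ only produce factors of finite order, which gives item 2. Item 3 follows from $e^{\ir\epsilon b}-1=\ir b\int_0^\epsilon e^{\ir tb}dt$ and interpolation.
\end{proof}

Since $S_V^\beta\subset S^{\beta/2\ell}$, Theorem \ref{main} follows from Theorem \ref{general} with
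\[
\varsigma=0\ ,\quad M=1\ ,\quad\cV=V\ ,\quad w=W_0+\omega\cdot\partial_\phi b\ ,\quad\mu_*=\beta/2\ell\ .
\]
For Theorem \ref{any} take
\[
\varsigma=\epsilon\ ,\quad2L=\beta\ ,\quad M=\mu_*=\beta/2\ell\ ,\quad\cV=V+\epsilon W_0\ ,\quad w=\omega\cdot\partial_\phi b\ .
\]
Then $\cV-V_\varsigma=\epsilon(W_0-\jx^\beta)\in S^1\cap\epsilon S^M$, and the lower bounds in (A) follow from \eqref{V} and \eqref{conf} for small $\epsilon$.

\subsection{Functions of a symbol and homological equations}\label{homo}

We need a functional calculus at the level of symbols only. The formula below is known, see \cite{GS}. Call a real $a\in S^1$ \emph{elliptic} if $a\ge c\Lambda-C$.

\begin{lemma}\label{func}
To an elliptic $a$ and a real $F\in\wS^\mu$ one can associate a real symbol $F[a]\in S^\mu$, defined and linear in $F$ modulo $S^{-\infty}$, with $1[a]=1$ and such that:
\begin{itemize}
\item[(i)] $F[a]-F(a)\in S^{\mu-1/2}$;
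\item[(ii)] $a\sharp F[a]$, $F[a]\sharp a$ and $(EF)[a]$ coincide modulo $S^{-\infty}$;
\item[(iii)] if $a'$ is elliptic and $a-a'\in S^{1-\delta}$, $\delta\ge0$, then $F[a]-F[a']\in S^{\mu-\delta}$.
\end{itemize}
If $F\in\wS^\mu_\epsilon$, all this holds with $S_\epsilon$ in place of $S$.
\end{lemma}

\begin{proof}
Consider the formal associative product $\sum_j\hbar^jc_j$. Take the coefficient of $\hbar^j$ in the $k$-th power of $a-t$, divide it by $k!$, and then put $t=a(x,\xi)$. Call the result $Q_{j,k}(a)$. Terms with an undifferentiated factor vanish. Hence $Q_{j,k}(a)$ is a real combination of products of $k$ derivatives of $a$ of positive order, with altogether $j$ derivatives in $x$ and $j$ in $\xi$. It vanishes for $k>2j$ and belongs to $S^{k-j/2}$. Define
\[
F[a]\sim\sum_{j\ge0}\ \sum_{k\le2j}F^{(k)}(a)\,Q_{j,k}(a)\ .
\]
The $j$-th term is in $S^{\mu-j/2}$, and the first is $F(a)$. This gives (i). Differentiating each term along the segment from $a$ to $a'$ gives (iii).

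If $F$ is a polynomial, Taylor's formula at $t$ shows that the series is $F(a)$ computed in the formal algebra. So (ii) holds for polynomials at each order in $\hbar$. At a given order and a given point, (ii) involves only a finite jet of $F$. Therefore it holds for all $F$. The last claim follows from linearity in $F$.
\end{proof}

In the region $r\ge1$ we use the polar coordinates
\[
x=r\cos\vartheta\ ,\qquad\xi=P(r)\sin\vartheta\ .
\]
There $\Lambda\asymp P(r)^2$. Put $l:=rP'/P\in[\ell,L]$, $\cX:=r\partial_r=x\partial_x+l\xi\partial_\xi$ and $\rho:=\jx/r$. Then
\[
\begin{pmatrix}\cX\\ \partial_\vartheta\end{pmatrix}=\begin{pmatrix}\cos\vartheta&l\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix}\begin{pmatrix}r\partial_x\\P\partial_\xi\end{pmatrix},\qquad
\begin{pmatrix}\cX\\ \rho\partial_\vartheta\end{pmatrix}=\begin{pmatrix}x/\jx&l\sin\vartheta\\-\sin\vartheta&\rho\cos\vartheta\end{pmatrix}\begin{pmatrix}\jx\partial_x\\P\partial_\xi\end{pmatrix}.
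\]
Both matrices have determinant $\Delta:=\cos^2\vartheta+l\sin^2\vartheta\ge1$. Inverting the first shows that $\cos\vartheta,\sin\vartheta,l,\rho\in S^0$, and that $\partial_x^i\partial_\xi^j$ applied to $r$ or to $P$ gains a factor $r^{-i}P^{-j}$.

Call a \emph{frame} any system of vector fields obtained from $(\jx\partial_x,P\partial_\xi,\partial_\theta)$ through a matrix which has entries in $S^0$ together with its inverse. Call a \emph{word} any finite product of fields of the frame. By Leibniz' rule, for any frame, $p\in S^\mu$ if and only if every word applied to $p$ is $O(\Lambda^\mu)$. The second identity above shows that $(\cX,\rho\partial_\vartheta,\partial_\theta)$ is a frame.

Below, $\chi(E)$ is a smooth function vanishing for $E\le E_0+1$ and equal to $1$ for $E\ge E_0+2$, where $E_0$ is a large constant. The next lemma extends the averaging lemmas of \cite{B2}.

\begin{lemma}\label{homA}
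Let $a$ be admissible and $\kappa_0:=\frac{\ell-1}{2\ell}$. There are real linear maps $p\mapsto f$ and $p\mapsto y$, acting at fixed $\theta$, which for every $\mu$ send $S^\mu$ to $\wS^\mu$ and to $S^{\mu-\kappa_0}$ respectively, and which satisfy
\[
\{a,y\}=\chi(a)p-f(a)\ .
\]
\end{lemma}

\begin{proof}
For large $r$ we have $\cX a\ge c\Lambda$. So $E=a$, $\vartheta$, $\theta$ are coordinates on $\{a>E_0\}$. The coordinate fields are
\[
E\tp_E=\frac a{\cX a}\cX\ ,\qquad\tp_\vartheta=\partial_\vartheta-\frac{\partial_\vartheta a}{\cX a}\cX\ ,\qquad\tp_\theta=\partial_\theta-\frac{\partial_\theta a}{\cX a}\cX\ .
\]
Since $a,\rho\partial_\vartheta a,\partial_\theta a\in S^1$, the system $(E\tp_E,\rho\tp_\vartheta,\tp_\theta)$ is a frame.

From $dx\wedge d\xi=P\Delta\,dr\wedge d\vartheta$ we get
\[
\{a,y\}=-v^{-1}\tp_\vartheta y\ ,\qquad v:=\frac{rP\Delta}{\cX a}>0\ .
\]
Every word applied to $v$ is $O(v)$, and $v\asymp r/P\le C\Lambda^{-\kappa_0}$. Integrating at fixed $E$, define
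\[
f:=\chi(E)\,\frac{\oint vp\,d\vartheta}{\oint v\,d\vartheta}\ ,\qquad g:=v\,(f-\chi p)\ ,\qquad y:=\int_0^\vartheta g\,d\vartheta'\ .
\]
Then $y$ is periodic in $\vartheta$ and solves the equation.

The fields $E\tp_E$ and $\tp_\theta$ commute with the integrals. Hence $f\in\wS^\mu$ and $g\in S^{\mu-\kappa_0}$, and words in these two fields applied to $y$ are $O(\Lambda^{\mu-\kappa_0})$. Any other word has the form $Z\,\rho\tp_\vartheta\,Z'$, with $Z'$ a word in $E\tp_E,\tp_\theta$. Applied to $y$ it gives $Z(\rho Z'g)=O(\Lambda^{\mu-\kappa_0})$.
\end{proof}

For $\ell=1$ there is no gain of order, and the time derivative must be included in the equation. For all $\ell$ we set
\[
\Omega_\gamma:=\big\{\omega\in\Omega:\ |\omega\cdot k+2m|\ge\gamma|k|^{-n-1}\ \ \forall k\in\Z^n\setminus\{0\},\ m\in\Z\big\}\ ,
\]
so that $|\Omega\setminus\Omega_\gamma|\le C\gamma$. In case (B) let $\dot S^\mu:=\jx^{-1}S^{\mu+1/2}$. Then $S^\mu\subset\dot S^\mu\subset S^{\mu+1/2}$, and for $r\ge1$ the condition $p\in\dot S^\mu$ means $\rho p\in S^\mu$.

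\begin{lemma}\label{homB}
In case (B), let $p\in\dot S^\mu$ be real and let $\kappa>0$. There are real $f\in\wS^{\mu+\kappa}$ and $y\in\gamma^{-1}S^{\mu+\kappa}$, depending linearly on $p$ at fixed $(\omega,\sigma)$, such that for $\omega\in\Omega_\gamma$
\[
\omega\cdot\partial_\phi y+\{h_0,y\}=\chi(h_0)p-f(h_0)\ .
\]
\end{lemma}

\begin{proof}
Here $h_0=1+r^2$ and $\{h_0,\cdot\}=-2\partial_\vartheta$. Let $p_k$ be the Fourier coefficients of $\chi(h_0)p$ in $\phi$. They decay faster than any power of $k$ in $\dot S^\mu$. Put
\[
f:=\frac1{2\pi}\oint p_0\,d\vartheta\ ,\quad Y_0:=\frac12\int_0^\vartheta(f-p_0)\,d\vartheta'\ ,\quad Y_k:=\int_0^\pi e^{\ir t\omega\cdot k}p_k(r,\vartheta-2t)\,dt\quad(k\ne0)\ .
\]
With $d_k:=e^{\ir\pi\omega\cdot k}-1$ we have, for every $\omega\in\Omega$,
\begin{equation}\label{Yk}
-2\partial_\vartheta Y_0=p_0-f\ ,\qquad(\ir\,\omega\cdot k-2\partial_\vartheta)Y_k=d_kp_k\ .
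\end{equation}
Since $\oint\rho^{-1}d\vartheta\le C\log(1+r)$, words in $\cX,\partial_\theta$ applied to $f$ or $Y_k$ are $O(\langle k\rangle^{-N}\Lambda^{\mu+\kappa})$ for all $N$. Words containing $\rho\partial_\vartheta$ are reduced to shorter ones by \eqref{Yk}, and obey the same bound by induction on their length.

Let $\chi_1$ be smooth, zero near $0$ and equal to $1$ on $[1,\infty)$. Set
\[
y:=Y_0+\sum_{k\ne0}\chi_1\big(\gamma^{-2}|k|^{2n+2}|d_k|^2\big)\,d_k^{-1}\,Y_k\,e^{\ir k\cdot\phi}\ .
\]
Each $(\gamma\partial_\omega)^\alpha$ derivative of the factor $\chi_1d_k^{-1}$ is at most $\gamma^{-1}$ times a power of $|k|$. On $\Omega_\gamma$ all the cutoffs equal $1$.
\end{proof}

\subsection{Smoothing theorems}\label{smoo}

Let $\nabla a:=\omega\cdot\partial_\phi a+\{h,a\}_\Mo$. This is the symbol of the derivative of $\Op(a)$ along the dynamics generated by $\Op(h)$.

\begin{theorem}[Smoothing Theorem 1]\label{inv}
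There is $c_*\in(0,1/3]$, equal to $1/3$ if $M=1$, such that the following holds for $\gamma=\epsilon^{c_*}$ and small $\epsilon$. There is an admissible symbol $\iota$ with
\begin{equation}\label{iota}
\iota|_{\sigma=0}=h_0\ ,\qquad\iota-h\in\gamma^2S^1\ ,\qquad\iota-h_0\in\eta S^M\ .
\end{equation}
For every $N$, the symbol $\{\iota,\nabla\iota\}_\Mo$ coincides for $\omega\in\Omega_\gamma$ with an element of $\eta S^{-N}$.
\end{theorem}

\begin{proof}
We construct real symbols $\iota_k,F_k,q_k$ such that
\begin{equation}\label{qk}
\nabla\iota_k=F_k[\iota_k]+q_k\quad\text{for }\omega\in\Omega_\gamma\ .
\end{equation}
Start from $\iota_0:=h$ in case (A), from $\iota_0:=h_0$ in case (B), and from $F_0:=0$, $q_0:=\nabla\iota_0$. Given $q_k$, let $f_k,y_k$ be provided by Lemma \ref{homA} with $a=h$ in case (A), and by Lemma \ref{homB} in case (B). Set
\[
\iota_{k+1}:=\iota_k-y_k\ ,\qquad F_{k+1}:=F_k+f_k\ .
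\]
Up to an element of $\epsilon S^{-\infty}$, the new error is
\begin{equation}\label{three}
\big(q_k-\nabla y_k-f_k(\iota_0)\big)+\big(f_k(\iota_0)-f_k[\iota_{k+1}]\big)+\big(F_k[\iota_k]-F_k[\iota_{k+1}]\big)\ .
\end{equation}
All the $y_k$ will have order less than $1$, so all the $\iota_k$ are elliptic.

\emph{Case (A).} Let $\kappa:=\kappa_0\in(0,1/2)$ and $m_k:=1-k\kappa$. We claim that $q_k\in S_\epsilon^{m_k}$. This holds for $q_0=\omega\cdot\partial_\phi h$. If it holds up to $k$, then
\[
f_k\in\wS_\epsilon^{m_k}\ ,\quad y_k\in S_\epsilon^{m_k-\kappa}\ ,\quad F_k\in\wS^1_\epsilon\ ,\quad\iota_{k+1}-\iota_0\in S^{1-\kappa}\ .
\]
The first bracket of \eqref{three} equals
\[
(1-\chi(h))q_k-\omega\cdot\partial_\phi y_k-\big(\{h,y_k\}_\Mo-\{h,y_k\}\big)\ ,
\]
which is in $S_\epsilon^{m_k-\kappa}$ by (S1). The other two brackets are in $S_\epsilon^{m_k-\kappa}$ by Lemma \ref{func}(i),(iii). This proves the claim.

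\emph{Case (B).} Increasing $\mu_0$, we may write $\mu_0=1-3\kappa$ with $0<\kappa\le1/4$. Let $m_k:=1-2\kappa-k\kappa$. We claim that $q_k\in\epsilon\dot S^{m_k-\kappa}$. By (S1) this holds for $q_0=\sigma\epsilon\{w,h_0\}_\Mo$. If it holds up to $k$, then
\[
f_k\in\epsilon\wS^{m_k}\ ,\quad y_k\in\eta S^{m_k}\ ,\quad F_k\in\epsilon\wS^{1-2\kappa}\ ,\quad\iota_{k+1}-\iota_0\in S^{1-2\kappa}\ .
\]
On $\Omega_\gamma$ the first bracket equals
\[
(1-\chi(h_0))q_k-\sigma\epsilon\{w,y_k\}_\Mo\in\epsilon\dot S^{m_k-3\kappa}\ .
\]
We use this expression in the definition of $q_{k+1}$ for all $\omega\in\Omega$. The other two brackets are in $\epsilon S^{m_k-2\kappa}$ by Lemma \ref{func}. This proves the claim.

\emph{Summation.} Take $\iota\sim\iota_0-\sum y_k$ and $F\sim\sum f_k$. By induction $q_k,f_k,y_k$ vanish at $\sigma=0$, so $\iota|_{\sigma=0}=h_0$.

In case (A) we have $\iota-h\in S_\epsilon^{1-\kappa}$. By \eqref{interp} this class is contained in $\epsilon^tS^1$ if $0<t\le1$ and $t(M-1)\le\kappa$. We fix such a $t$, with $t=1$ if $M=1$, and put $c_*:=t/3$. In case (B) we have $\iota-h_0\in\eta S^{1-2\kappa}$, and we put $c_*:=1/3$. In both cases \eqref{eta} and \eqref{iota} follow, and $\iota$ is admissible for small $\epsilon$.

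Finally, by \eqref{qk}, on $\Omega_\gamma$ and modulo $\epsilon S^{-\infty}$,
\[
\nabla\iota-F[\iota]=q_k+\nabla(\iota-\iota_k)-(F-F_k)[\iota]-\big(F_k[\iota]-F_k[\iota_k]\big)\ .
\]
The right hand side is in $\eta S^{m_k+M}$, and $m_k\to-\infty$. By Lemma \ref{func}(ii), $\{\iota,F[\iota]\}_\Mo\in\epsilon S^{-\infty}$. Taking the bracket with $\iota$ proves the last statement.
\end{proof}

We now study the spectrum of $I:=\Op(\iota)$. For $H_0$ a crude bound on the gaps is enough.

\begin{lemma}\label{gap}
For all $j$ one has $\lambda_{j+1}-\lambda_j\ge c\lambda_j^{-1/2}\ge c'/j$.
\end{lemma}

\begin{proof}
Let $\lambda:=\lambda_j\ge1$ and $\delta:=\lambda_{j+1}-\lambda_j$, and suppose $\delta\le1$. Let $u$ be a real normalized combination of $e_j$ and $e_{j+1}$, and let $g:=(H_0-\lambda)u$. Then $\|g\|_0\le\delta$ and $\|u'\|_0^2\le2\lambda$, so $\int|u'g|\le2\delta\sqrt\lambda$. The functions $A:=u'^2+\lambda u^2$ and $B:=A-V_\varsigma u^2$ satisfy
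\[
A'=2V_\varsigma uu'-2u'g\ ,\qquad B'=-V_\varsigma'u^2-2u'g\ .
\]
The first identity and Gronwall's lemma give $A\le C(A(0)+\delta\sqrt\lambda)$ on $[-x_0,x_0]$. Integrating the second from $\pm x_0$ to $\pm\infty$ gives the same bound for $\int_{|x|\ge x_0}|V_\varsigma'|u^2$. By \eqref{V} we get
\[
1=\|u\|_0^2\le C\big(A(0)+\delta\sqrt\lambda\big)\ .
\]
So either $\delta\sqrt\lambda\ge c$, or $A(0)\ge c$ for all such $u$. In the second case the linear map $u\mapsto(\sqrt\lambda\,u(0),u'(0))$ has determinant at least $c$ in modulus. This modulus is
\[
\sqrt\lambda\,|e_j'e_{j+1}-e_je_{j+1}'|(0)=\sqrt\lambda\,\delta\,\Big|\int_{-\infty}^0e_je_{j+1}\Big|\le\delta\sqrt\lambda\ .\qedhere
\]
\end{proof}

\begin{lemma}\label{expect}
For every real $p\in S^1$ there is $G\in\wS^1$ such that, whenever $I(\theta)u=\nu u$ and $\|u\|_0=1$,
\[
|\langle u,\Op(p)u\rangle-G(\nu,\theta)|\le C_N\nu^{-N}\qquad\text{for all }N\ .
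\]
\end{lemma}

\begin{proof}
By (S2) and (S3), $|\langle u,\Op(q)u\rangle|\le C\nu^\mu$ for $q\in S^\mu$.

First let $f\in\wS^1$, and write
\[
f(E)=f(\nu)+(E-\nu)g(E)\ ,\qquad g(E):=\int_0^1f'\big((1-t)\nu+tE\big)\,dt\ .
\]
For $E\ge0$ we have $\langle(1-t)\nu+tE\rangle\ge t\langle E\rangle$. Hence $g$ satisfies the estimates of $\wS^0$ on the range of $\iota$, uniformly in $\nu$. By Lemma \ref{func}(ii),
\[
f[\iota]-f(\nu)-(\iota-\nu)\sharp g[\iota]\in\nu S^{-\infty}\ .
\]
As $(I-\nu)u=0$, it follows that $\langle u,\Op(f[\iota])u\rangle=f(\nu)+O(\nu^{-N})$.

Now set $p_0:=p$. Given $p_k\in S^{1-k/2}$, apply Lemma \ref{homA} with $a=\iota$ to obtain $f_k,y_k$, and put
\[
p_{k+1}:=p_k-f_k[\iota]-\{\iota,y_k\}_\Mo\ .
\]
By (S1) and Lemma \ref{func}(i), $p_{k+1}\in S^{1-(k+1)/2}$. Commutators with $I$ have zero expectation in $u$. So $G\sim\sum f_k$ has the required property.
\end{proof}

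Let $\nu_1\le\nu_2\le\dots$ be the eigenvalues of $I(\theta)$. By min-max, $\nu_j\asymp\lambda_j$. Below, $c_\alpha$ denotes exponents which depend on $\alpha$, but not on $s$ or $N$.

\begin{lemma}\label{spec}
For small $\epsilon$ the following hold.
\begin{itemize}
\item[(i)] $\nu_i-\nu_j\asymp\lambda_i-\lambda_j$ for $i>j$. In particular the eigenvalues are simple.
\item[(ii)] There are normalized eigenfunctions $u_j(\theta)$, smooth in $\theta$, with $u_j|_{\sigma=0}=e_j$, $\langle u_j,\partial_\sigma u_j\rangle=0$ and
\[
\|u_j\|_s\le C\lambda_j^s\ ,\qquad\|\partial_\theta^\alpha u_j\|_s\le C\eta\lambda_j^{s+c_\alpha}\qquad(\alpha\ne0,\ s\in\R)\ .
\]
\item[(iii)] For real $p\in S^1$, the numbers $\langle p\rangle_j:=\langle u_j,\Op(p)u_j\rangle$ satisfy
\[
|\langle p\rangle_i-\langle p\rangle_j|+\big|\partial_\theta(\langle p\rangle_i-\langle p\rangle_j)\big|\le C|\lambda_i-\lambda_j|\ .
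\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\sigma\mapsto\nu_j$ is Lipschitz. By first order perturbation theory \cite{Kato}, for almost every $\sigma$ its derivative is $\langle u,\partial_\sigma I\,u\rangle$ for some normalized eigenfunction $u$ belonging to $\nu_j$. Apply Lemma \ref{expect} to $\partial_\sigma\iota\in S^1$. Since $G$ is Lipschitz in $E$, the gap $g_j:=\nu_{j+1}-\nu_j$ satisfies
\[
|\partial_\sigma g_j|\le Cg_j+C\lambda_j^{-1}\ .
\]
At $\sigma=0$ we have $g_j\ge c\lambda_j^{-1/2}$. So Gronwall's lemma gives $g_j\asymp\lambda_{j+1}-\lambda_j$ for all $j$ larger than a constant $J$. For $j\le J$ the same follows from $|\partial_\sigma\nu_j|\le C\eta\lambda_j^M$, which is a consequence of \eqref{iota}. Summing over consecutive gaps gives (i).

(ii) Write the eigenprojection $\Pi_j$ as the integral of the resolvent over a circle of radius $c\lambda_j^{-1/2}$ around $\nu_j$. On this circle, by (i) and (S3), the resolvent maps $\cH^s$ to $\cH^{s+1}$ with norm at most $C\lambda_j^{3/2}$. For $\alpha\ne0$, the operator $\partial_\theta^\alpha I$ is $O(1)$ from $\cH^{s+1}$ to $\cH^s$ and $O(\eta)$ from $\cH^{s+M}$ to $\cH^s$. Therefore $\partial_\theta^\alpha\Pi_j$ is $O(\lambda_j^{c_\alpha})$ on $\cH^s$, and $O(\eta\lambda_j^{c_\alpha})$ from $\cH^{s+M}$ to $\cH^s$.

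Also $\|\Pi_j\|_{\cB(\cH^{s'};\cH^s)}\le C\lambda_j^{s-s'}$ for all $s,s'$. Differentiate the identity $\Pi_j=\Pi_j^{|\alpha|+1}$. Each term contains an undifferentiated factor, at which the Sobolev index can be changed. This gives
\begin{equation}\label{proj}
\|\partial_\theta^\alpha\Pi_j\|_{\cB(\cH^{s'};\cH^s)}\le C\eta\lambda_j^{s-s'+c_\alpha}\qquad(\alpha\ne0)\ .
\end{equation}
Define $u_j$ by Kato's parallel transport \cite{Kato}:
\[
\partial_\sigma u_j=[\partial_\sigma\Pi_j,\Pi_j]u_j\ ,\qquad u_j|_{\sigma=0}=e_j\ .
\]
Then $u_j=\Pi_ju_j$ and $\langle u_j,\partial_\sigma u_j\rangle=0$. The generator is skew-adjoint, so Duhamel's formula and \eqref{proj} give the estimates for $s=0$. Differentiating $u_j=\Pi_ju_j$ gives them for all $s$.

(iii) Let $G$ and $G_1$ be the functions which Lemma \ref{expect} associates with $p$ and with $\partial_\theta\iota$. The difference $\langle p\rangle_j-G(\nu_j,\theta)$ is $O(\lambda_j^{-N})$ for all $N$. By (ii), its second derivatives in $\theta$ are bounded by a fixed power of $\lambda_j$. By interpolation, its first derivatives are $O(\lambda_j^{-N})$ for all $N$. Since $\partial_\theta\nu_j=\langle\partial_\theta\iota\rangle_j$, we obtain
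\[
\partial_\theta\langle p\rangle_j=\big(\partial_\theta G+G_1\partial_EG\big)(\nu_j,\theta)+O(\lambda_j^{-N})\ .
\]
Both $G$ and $\partial_\theta G+G_1\partial_EG$ are in $\wS^1$, hence Lipschitz in $E$. Now use (i), and absorb the errors by Lemma \ref{gap}.
\end{proof}

Let $U_1(\theta)$ be the unitary operator with $U_1e_j=u_j$. It transforms $\Op(h)$ into the Hermitian matrix
\[
K_{ij}:=\big\langle u_i,(\Op(h)-\ir\,\omega\cdot\partial_\phi)u_j\big\rangle\ .
\]
For a function of $\omega\in\Omega_\gamma$, and possibly of other variables, $\Lip(f)$ is its Lipschitz constant in $\omega$, and $|f|_{\Lip}:=\sup|f|+\gamma\Lip(f)$. The mean over $\phi\in\T^n$ is denoted by $\av$.

\begin{theorem}[Smoothing Theorem 2]\label{smooth}
On $\Omega_\gamma$ one has, for all $\alpha$ and $N$,
\begin{equation}\label{Kij}
|\partial_\phi^\alpha K_{ij}|_{\Lip}\le C\eta\,(ij)^{-N}\quad(i\ne j)\ ,\qquad|\partial_\phi^\alpha(K_{jj}-\lambda_j)|_{\Lip}\le C\eta j^{c_\alpha}\ .
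\end{equation}
The numbers $\lambda_j^{(0)}:=\av K_{jj}|_{\sigma=1}$ satisfy $|\lambda_j^{(0)}-\lambda_j|\le C\epsilon\lambda_j^{\mu_*}$ and
\begin{equation}\label{diff}
|\lambda_i^{(0)}-\lambda_j^{(0)}|\ge c|\lambda_i-\lambda_j|\ ,\qquad\Lip(\lambda_i^{(0)}-\lambda_j^{(0)})\le C\gamma|\lambda_i-\lambda_j|\ .
\end{equation}
\end{theorem}

\begin{proof}
Let $i\ne j$. Differentiating $Iu_j=\nu_ju_j$ in $\phi$ gives $\langle u_i,\Op(\nabla\iota)u_j\rangle=\ir(\nu_j-\nu_i)K_{ij}$. Hence
\[
K_{ij}=(\nu_i-\nu_j)^{-2}\big\langle u_i,\Op(\{\iota,\nabla\iota\}_\Mo)u_j\big\rangle\ .
\]
On $\Omega_\gamma$ we may replace the symbol by an element of $\eta S^{-2N}$, with $N$ arbitrary, by Theorem \ref{inv}. By (S2) and Lemma \ref{spec}(ii) with $s=-N$, the $\partial_\theta^\alpha$ derivative of the scalar product is then $O(\eta(\lambda_i\lambda_j)^{-N+c_\alpha})$. The derivatives of $(\nu_i-\nu_j)^{-2}$ are bounded by powers of $ij$ independent of $N$. This proves the first estimate in \eqref{Kij}. The second follows from Lemma \ref{spec}(ii) and $h-h_0\in\epsilon S^M$, because $K_{jj}=\lambda_j$ at $\sigma=0$.

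The operator $\Op(h)-\ir\,\omega\cdot\partial_\phi$ is symmetric on $L^2(\T^n\times\R)$, and $\langle u_j,\partial_\sigma u_j\rangle=0$. Therefore
\[
\partial_\sigma\av K_{jj}=\av\langle\partial_\sigma h\rangle_j+d_j\ ,\qquad d_j:=2\,\mathrm{Re}\sum_{i\ne j}\av\big(\langle\partial_\sigma u_j,u_i\rangle K_{ij}\big)\ .
\]
By \eqref{Kij} and Lemma \ref{spec}(ii), $|d_j|_{\Lip}\le C\eta^2/j$. Since $\partial_\sigma h=p_*\in\epsilon S^{\mu_*}$ and $\eta^2\le\epsilon$, integration in $\sigma$ gives the bound on $\lambda_j^{(0)}-\lambda_j$.

Subtracting $\partial_\sigma\nu_j=\langle\partial_\sigma\iota\rangle_j$ before integrating, we get
\[
\lambda_j^{(0)}=\av\nu_j|_{\sigma=1}+\int_0^1\big(\av\langle\partial_\sigma(h-\iota)\rangle_j+d_j\big)\,d\sigma\ .
\]
Call the integral $z_j$. Since $h-\iota\in\gamma^2S^1$, Lemmas \ref{spec}(iii) and \ref{gap} give $|z_i-z_j|_{\Lip}\le C\gamma^2|\lambda_i-\lambda_j|$. With Lemma \ref{spec}(i) this proves the first inequality in \eqref{diff}.

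Finally, $\gamma\partial_\omega\iota\in\gamma^2S^1$, because $h$ depends on $\omega$ only through $\epsilon w$. Applying Lemma \ref{spec}(iii) to this symbol gives $|\gamma\partial_\omega(\nu_i-\nu_j)|\le C\gamma^2|\lambda_i-\lambda_j|$. The second inequality follows.
\end{proof}

\subsection{Elimination of time and KAM iteration}\label{eli}

From now on $\sigma=1$. We first remove time from the diagonal, as in \cite{BM}. For $\omega\in\Omega_\gamma$ let $a_j$ be the solution with zero mean of
\[
\omega\cdot\partial_\phi a_j=K_{jj}-\lambda_j^{(0)}\ .
\]
By \eqref{Kij} and the Diophantine condition,
\begin{equation}\label{aj}
|\partial_\phi^\alpha a_j|_{\Lip}\le C\eta\gamma^{-1}j^{c_\alpha}\le C\gamma j^{c_\alpha}\ .
\end{equation}
The operator $U_2:=\diag(e^{-\ir a_j})$ transforms $(K_{ij})$ into $\diag(\lambda_j^{(0)})+R_0$. Here $R_0$ has zero diagonal, and its other entries are $e^{\ir(a_i-a_j)}K_{ij}$.

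For a matrix $A(\phi,\omega)$ let
\[
\|A\|^{(s)}:=\sum_{k,i,j}\langle k,i,j\rangle^s|\hat A_{ij}(k)|\ ,\qquad\langle k,i,j\rangle:=\max\{|k|,i,j\}\ ,
\]
where $\hat A_{ij}(k)$ are the Fourier coefficients in $\phi$. Let $|A|_s$ be the supremum of $\|A\|^{(s)}$ over the frequencies under consideration, plus $\gamma$ times the Lipschitz constant of $A$ in this norm. Then
\[
|AB|_0\le|A|_0|B|_0\ ,\qquad|AB|_s\le C_s\big(|A|_s|B|_0+|A|_0|B|_s\big)\ ,\qquad|A|_s^2\le C|A|_0|A|_{2s}\ .
\]
By \eqref{Kij} and \eqref{aj}, $|R_0|_s\le C_s\eta$ for all $s$. The remaining step is a standard iteration, which we include because we need one threshold for all $s$.

\begin{proposition}\label{kam}
For small $\epsilon$ there is a closed set $\Omega(\epsilon)\subset\Omega_\gamma$ with $|\Omega_\gamma\setminus\Omega(\epsilon)|\le C\gamma$, and on it a unitary $U_3(\phi)$ with $|U_3-1|_s\le C_s\gamma$ for all $s$, which transforms $\diag(\lambda_j^{(0)})+R_0$ into $\diag(\lambda_j^\infty)$. Moreover $|\lambda_j^\infty-\lambda_j^{(0)}|\le C\epsilon$.
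\end{proposition}

\begin{proof}
\emph{The step.} Let $N_m:=2^m$ and $O_0:=\Omega_\gamma$. Suppose that $\lambda_j^{(m)}$ and a Hermitian $R_m$ are given on $O_m$. Let $O_{m+1}$ be the set of those $\omega\in O_m$ for which
\begin{equation}\label{mel}
|\omega\cdot k+\lambda_i^{(m)}-\lambda_j^{(m)}|\ge\gamma N_m^{-n-3}\quad\text{whenever }\langle k,i,j\rangle\le N_m\ ,\ |k|+|i-j|\ne0\ .
\end{equation}
Split $R_m=Z_m+R_m^\le+R_m^>$. Here $Z_m$ is the mean of the diagonal, and $R_m^\le$ collects the other coefficients with $\langle k,i,j\rangle\le N_m$.

Put $\mathcal K_m:=-\ir\,\omega\cdot\partial_\phi+\diag(\lambda_j^{(m)})$. Dividing by the quantities in \eqref{mel}, we obtain on $O_{m+1}$ a skew-Hermitian $X_m$ with $[\mathcal K_m,X_m]=-R_m^\le$. Taylor's formula gives $e^{-X_m}(\mathcal K_m+R_m)e^{X_m}=\mathcal K_{m+1}+R_{m+1}$, where
\[
\mathcal K_{m+1}:=\mathcal K_m+Z_m\ ,\quad R_{m+1}:=R_m^>+Q_m\ ,\quad Q_m:=\int_0^1e^{-tX_m}\big[R_m-(1-t)R_m^\le,X_m\big]e^{tX_m}dt\ .
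\]

\emph{Estimates.} Let $\delta_m(s):=\gamma^{-1}|R_m|_s$ and $\tau:=2n+8$. Suppose that $\sum_{m'<m}\delta_{m'}(0)\le1$ and $N_m^\tau\delta_m(0)\le1$. By \eqref{diff} and $\lambda_j\le Cj^2$, the divisors in \eqref{mel} have Lipschitz constants at most $CN_m^2$. Hence
\[
|X_m|_s\le CN_m^\tau\delta_m(s)\ ,\qquad|Q_m|_s\le C_s\gamma N_m^\tau\delta_m(0)\delta_m(s)\ ,
\]
and therefore
\begin{equation}\label{rec}
\delta_{m+1}(s)\le\big(1+C_sN_m^\tau\delta_m(0)\big)\delta_m(s)\ ,\qquad\delta_{m+1}(0)\le N_m^{-s}\delta_m(s)+CN_m^\tau\delta_m(0)^2\ .
\end{equation}
Let $s_0:=\tau+1$ and $\delta:=C\eta/\gamma\ge\delta_0(s_0)$, so that $\delta\le C\gamma$. For small $\delta$, \eqref{rec} gives by induction
\[
\delta_m(s_0)\le2\delta\ ,\qquad\delta_m(0)\le2^{s_0+2}\delta N_m^{-s_0}\ .
\]
In particular $N_m^\tau\delta_m(0)\le C\delta2^{-m}$, and the two suppositions above hold at every step.

The first inequality in \eqref{rec} now gives $\delta_m(s)\le C_s\delta$ for every $s$. The second becomes
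\[
\delta_{m+1}(0)\le C_s\delta N_m^{-s}+C2^{-m}\delta_m(0)\ ,
\]
whence $\delta_m(0)\le C_s\delta N_m^{-s}$ for every $s$. By interpolation, $\delta_m(s)\le C_{s,s'}\delta N_m^{-s'}$ for all $s,s'$. Thus $U_3:=e^{X_0}e^{X_1}\cdots$ converges in every norm on the closed set $\Omega(\epsilon):=\bigcap O_m$, and $|U_3-1|_s\le C_s\delta$.

We have $Z_0=0$, and $Z_{m+1}$ is the mean of the diagonal of $Q_m$. So $\sum_m|Z_m|_1\le C\gamma\delta^2\le C\epsilon$, by \eqref{eta}. This gives
\begin{equation}\label{corr}
|\lambda_j^{(m)}-\lambda_j^{(0)}|_{\Lip}\le C\epsilon/j\ .
\end{equation}

\emph{Measure.} By \eqref{corr} and Lemma \ref{gap}, the inequalities \eqref{diff} hold for all $\lambda_j^{(m)}$, with constants independent of $m$. In particular \eqref{mel} holds automatically for $k=0$.

Let $k\ne0$, and suppose that \eqref{mel} fails for $(k,i,j)$ at some $\omega$. Then $|\lambda_i-\lambda_j|\le C|k|$, so $\Lip(\lambda_i^{(m)}-\lambda_j^{(m)})\le C\gamma|k|\le|k|/2$. The set where it fails therefore meets every line parallel to $k$ in a set of diameter at most $4\gamma N_m^{-n-3}$. There are at most $CN_m^{n+2}$ triples. Hence $|O_m\setminus O_{m+1}|\le C\gamma2^{-m}$.
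\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $U_\omega:=U_1U_2U_3$. Theorem \ref{smooth} and Proposition \ref{kam} give \eqref{rido} and item 1.

By (S3) and $\nu_j\asymp\lambda_j$, the operators $U_1^{\pm1}$ are uniformly bounded on each $\cH^s$. The operator $U_2$ is an isometry of $\cH^s$, and $U_3^{\pm1}-1$ is smooth in $\phi$ and smoothing. We have $\sum\lambda_j^{-2}<\infty$. So Lemma \ref{spec}(ii) and \eqref{aj} show that each derivative of $U_1$ and $U_2$ maps $\cH^{s+s'}$ to $\cH^s$ for all $s$, with $s'$ depending only on the order of the derivative. By duality the same holds for their inverses. This proves item 2.

The same bounds, together with $U_1-1=\int_0^1\partial_\sigma U_1\,d\sigma$, give $\|U_\omega-1\|_{\cB(\cH^{s+s'};\cH^s)}\le C_s\gamma$ for a fixed $s'$. Interpolation with the bound in $\cB(\cH^s)$ gives item 3.
\end{proof}

\section{Counterexamples}\label{counter}

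We prove Theorem \ref{sharp}. In each case we construct $Q(x,\phi_1)$ of the required order, with zero mean in $\phi_1$. We take either $W_0=Q$ and $b=0$, or $W_0=0$ and $\partial_{\phi_1}b=Q$. By Lemma \ref{mag} it is enough to consider
\[
\ir\dot\psi=(D^2+\cV)\psi\ ,\qquad\cV(x,t):=V(x)+\epsilon'Q(x,\omega_1t)\ ,
\]
where $\epsilon'$ is $\epsilon$ or $\epsilon\omega_1$. In the case $\ell=1$, $\beta=2$, the gauge transformation is uniformly bounded on every $\cH^s$.

\subsection{Orders above $2\ell$}

We use Glassey's virial argument \cite{Gla}. Let $Q:=\jx^\beta\cos\phi_1$. On some time interval $[t_0,t_1]$ one has $-x\partial_x\cV\ge c|x|^\beta-C$. Let $\psi$ be a normalized solution in $C^1([t_0,t_1];\mathcal S)$, and let $m(t):=\|x\psi\|_0^2$. By Jensen's inequality,
\[
\ddot m=8\|D\psi\|_0^2-4\langle\psi,x\partial_x\cV\,\psi\rangle\ge c\,m^{\beta/2}-C\ .
\]
If $\psi(t_0)$ is real, then $\dot m(t_0)=0$. If moreover $m(t_0)$ is large, then, since $\beta>2$, the inequality forces $m$ to blow up within a time $Cm(t_0)^{(2-\beta)/4}<t_1-t_0$. This proves item 1. \qed

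\subsection{The harmonic oscillator at order $2$}

Let $\mathcal Q$ be the set of pairs $q=(q^+,q^-)$ of real functions on $\T$ with zero mean and $|\hat q^\pm(k)|\le e^{1-|k|}$. It is compact in $C^\infty$. We shall build a potential which imitates, at suitable scales, each of the asymmetric oscillators
\begin{equation}\label{asym}
\dot X=2\Xi\ ,\qquad\dot\Xi=-2\big(1+\epsilon'q^{\sgn X}(\omega_1t)\big)X\ ,\qquad q\in\mathcal Q\ .
\end{equation}
Write $z=(X,\Xi)$. Resonances of asymmetric oscillators are a known source of unbounded motions, see \cite{AO}.

\begin{lemma}\label{class}
For all $\epsilon'\ne0$, $\omega_1>0$ and $A>0$, there are $q\in\mathcal Q$, a solution of \eqref{asym} and $t>0$ such that $|z(t)|>A|z(0)|$.
\end{lemma}

\begin{proof}
Let $T:=2\pi/\omega_1$. For $q^+=q^-=a\cos\phi_1$ the system is linear, and the trace of its monodromy matrix $\Phi_a$ is an entire function of $a$. This function is not constant. Indeed, each periodic or antiperiodic eigenvalue of $-\partial_t^2-4-4\epsilon'a\cos\omega_1t$ tends to $-\infty$ as $a\to\infty$, so the trace takes both values $\pm2$.

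If $|\operatorname{tr}\Phi_a|>2$ for some $a\in(-1,1)$, we are done. Otherwise we can fix $a\in(-1,1)$ such that the eigenvalues of $\Phi_a$ are primitive $m$-th roots of unity, with $m\ge3$ odd. Then $\Phi_a^m=1$, and no $\Phi_a^i$ with $0<i<m$ has a real eigenvector.

Let $X(t;\zeta)$ be the first component of the solution with datum $\zeta\ne0$. It is $mT$-periodic and has simple zeros. Consider the $T$-periodic function
\[
G_\zeta(t):=\sum_{i=0}^{m-1}X(t+iT;\zeta)_+^2\ .
\]
Two of the numbers $X(t+iT;\zeta)=X(t;\Phi_a^i\zeta)$ cannot vanish together, since the vectors $\Phi_a^i\zeta$ are pairwise independent. So $G_\zeta$ fails to be $C^2$ exactly at the zeros of $X(\cdot;\zeta)$ modulo $T$, which form a finite set.

Choose $\zeta_1$ with $X(0;\zeta_1)=0$. Then choose $\zeta_2$ such that $X(\cdot;\zeta_2)$ vanishes at a point where $G_{\zeta_1}$ is smooth. The functions $1,G_{\zeta_1},G_{\zeta_2}$ are linearly independent. Hence there is a real trigonometric polynomial $g$ with zero mean such that
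\[
\mathcal G(\zeta):=\frac{\epsilon'}{mT}\int_0^Tg(\omega_1t)G_\zeta(t)\,dt\qquad\text{satisfies}\qquad\mathcal G(\zeta_1)>0>\mathcal G(\zeta_2)\ .
\]
The function $\mathcal G$ is positively homogeneous of degree $2$ and has Lipschitz gradient. Along its Hamiltonian orbit through $\zeta_1$, the polar angle moves monotonically with speed $2\mathcal G(\zeta_1)/|\zeta|^2$. If the forward orbit were bounded, it would cross the ray through $\zeta_2$, contradicting the conservation of $\mathcal G$. So it is unbounded.

Now take $q^-=a\cos\phi_1$ and $q^+=q^-+\delta g$. For small $\delta>0$ this pair is in $\mathcal Q$. Write $z(t)$ as the fundamental matrix of the linear system applied to $\zeta(t)$. Then $|z|\asymp|\zeta|$ uniformly in $t$ and $\delta$. The variable $\zeta$ is governed by the $mT$-periodic Hamiltonian $\delta\epsilon'g(\omega_1t)X(t;\zeta)_+^2$, whose mean is $\delta\mathcal G$.

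We apply the averaging theorem for periodic Lipschitz vector fields \cite[Theorem 2.8.1]{SVM}. For any fixed $T_1$, it says that $\zeta(t)$ stays within $O(\delta)$ of the orbit of $\delta\mathcal G$ for $0\le t\le T_1/\delta$. Taking $T_1$ large and then $\delta$ small proves the lemma.
\end{proof}

Let $(q_m)$ be a sequence in $\mathcal Q$ having every element of $\mathcal Q$ as a cluster point. Choose $R_m\to\infty$ such that the intervals $[R_m/2m,\,2mR_m]$ are disjoint and contained in $(1,\infty)$. Let $\chi_m$ be supported in the $m$-th interval, equal to $1$ on $[R_m/m,\,mR_m]$, and such that $|\chi_m^{(k)}(x)|\le C_kx^{-k}$. Define
\[
Q(x,\phi_1):=x^2\sum_m\chi_m(|x|)\,q_m^{\sgn x}(\phi_1)\ .
\]
Then $Q\in C^\infty(\T;S_V^2)$, and $Q$ does not depend on $\epsilon$ or $\omega$. Since $[Q,H_0]H_0^{-1}$ is bounded on each $\cH^s$, the propagator $\mathcal U(t)$ exists and preserves each $\cH^s$ \cite[Theorem 1.2]{MR}.

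Fix $\epsilon'$, $\omega$ and $A$, and let $q$, $z$, $t$ be given by Lemma \ref{class}. Take a subsequence along which $q_m\to q$. Along it,
\[
R_m^{-1}\partial_x\cV(R_mX,t')\ \longrightarrow\ 2\big(1+\epsilon'q^{\sgn X}(\omega_1t')\big)X\ ,
\]
uniformly for bounded $X$ and all $t'$. Let $z_m=(X_m,\Xi_m)$ be the classical trajectory of $\xi^2+\cV$ with $z_m(0)=R_mz(0)$. By Gronwall's lemma, $z_m(t)/R_m\to z(t)$.

As in \cite{HM}, we transfer the classical growth to the quantum system through coherent states. Let $\psi_m$ be the solution with
\[
\psi_m(0)=\pi^{-1/4}e^{\ir\Xi_m(0)x-(x-X_m(0))^2/2}\ ,
\]
so that $\|\psi_m(0)\|_s\le C(R_m|z(0)|)^{2s}$ for large $m$. Consider the variance
\[
v:=\|(x-X_m)\psi_m\|_0^2+\|(D-\Xi_m)\psi_m\|_0^2\ .
\]
Since $\partial_x^2\cV$ is bounded,
\[
\dot v=\mathrm{Re}\,\big\langle(D-\Xi_m)\psi_m,\ \big(4(x-X_m)-2\partial_x\cV(x)+2\partial_x\cV(X_m)\big)\psi_m\big\rangle\le Cv\ .
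\]
Thus $v(t)\le e^{Ct}$, independently of $m$.

By Chebyshev's inequality in $x$ or in $\xi$, we get $\|\psi_m(t)\|_s\ge c(R_m|z(t)|)^{2s}$ for large $m$, with $c$ depending only on $s$. Therefore $\|\mathcal U(t)\|_{\cB(\cH^s)}\ge cA^{2s}$. Since $A$ is arbitrary, the uniform boundedness principle gives item 2. \qed

\end{document}
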